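# The classification of essentially nonlinear integrable second-order PDEs in four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to local contact transformations, the integrable equations $\Phi(x,u,Du,D^2u)=0$ in four variables whose dependence on $D^2u$ is essentially nonlinear. No ansatz or symmetry is assumed. There are two families. The first consists of exactly 160 equations. Its basic member is a Monge–Ampère equation for hypersurfaces in the moduli space of eight points on the projective line. The second is parametrised by solutions of a Gibbons–Tsarev system and contains the classical heavenly equations.

## 1. Introduction and statement

Consider an equation
$$\Phi(x,u,Du,D^2u)=0,\qquad x\in\mathbb C^4. \tag{1}$$
Everything in this paper is local and holomorphic. We assume that the symbol of (1) is a nondegenerate quadratic form, so that every solution carries a conformal structure. We call (1) *integrable* if this structure is half-flat on every solution. By Calderbank and Kruglikov [4], this is equivalent to the existence of a nondegenerate dispersionless Lax pair.

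### Previous results

Sheftel and Malykh [12] asked which equations (1) share the integrability of Plebański's heavenly equations. Using partner symmetries as their criterion, they obtained a list of equations of the form $\Phi(D^2u)=0$. For that form the problem was settled by Doubrov–Ferapontov [5] and Ferapontov–Kruglikov–Novikov [7]. We use their result.

**Theorem 0** ([5, 7]). *A nondegenerate integrable equation $\Phi(D^2u)=0$ is $\mathrm{Sp}(8)$-equivalent to the linear wave equation, to a general heavenly equation, or to one of four further equations (first heavenly, second heavenly, modified heavenly, Husain). It is linearisable if and only if all its solutions are conformally flat.*

For the general equation (1), Berjawi, Ferapontov, Kruglikov and Novikov [2] proved that freezing $(x,u,Du)$ gives an equation of this list. They analysed three particular ansätze and described a complete classification as "out of reach at present". Further examples come from symmetry deformations [9], from Nijenhuis operators [10], and from self-dual Einstein metrics with cosmological constant (the Przanowski and Lipstein–Nagy equations, see [6]).

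Call (1) *essentially nonlinear* if none of its frozen equations is $\mathrm{Sp}(8)$-linearisable. This condition is contact invariant. We classify all essentially nonlinear integrable equations, which covers five of the six cases of Theorem 0. The remaining case is not treated. It contains, for example, every semilinear wave equation on every half-flat background.

### Family I

For $k\ge1$ and $l\ge0$, let $\mathcal X_{k,l}$ be the space with the $k+l$ coordinates $y,z_1,\dots,z_{k-1},x_0,\dots,x_{l-1}$, where $z_1\neq0$. With an auxiliary variable $\lambda$ and $t=\lambda-y$, put
$$z=\sum_{i=1}^{k-1}z_it^i,\quad x=\sum_{i=0}^{l-1}x_it^i,\quad P=\sum_{i=1}^kP_it^{-i},\quad S=\sum_{i=1}^lS_it^{-i}.$$
If $k=1$, put $z=t$. Define
$$\eta_{k,l}=[\,P\,dz+S\,dx\,]_-.$$
Here $d$ acts on $\lambda$ too, and $[\ ]_-$ is the polar part at $\lambda=y$.

A *type* $\tau$ is a multiset of pairs $(k_s,l_s)$ with $\sum(k_s+l_s)=8$. The number of types is the coefficient of $q^8$ in $\prod_{n\ge1}(1-q^n)^{-n}$, which is **160**. Put $\mathcal X_\tau=\prod\mathcal X_{k_s,l_s}$ and
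$$\eta_\tau=\sum_s\eta_{k_s,l_s}=Q\,d\lambda+B,\qquad Q=\sum_{j\ge0}\frac{Q_j}{\lambda^{j+1}},\quad B=\sum_{j\ge0}\frac{B_j}{\lambda^{j+1}}.$$

The $P_i,S_i$ are fibre coordinates on $T^*\mathcal X_\tau$, with Liouville form $B_0$. The Möbius group acts on $\mathcal X_\tau$ by changing the variable $\lambda$ in the jets $z \bmod t^k$ and $x\bmod t^l$. Its moment map is $(Q_0,Q_1,Q_2)$. Dividing $\{Q_0=Q_1=Q_2=0\}$ locally by this group and by fibre scaling gives the contact 9-manifold $N_\tau=\mathbb PT^*(\mathcal X_\tau/\mathrm{PGL}_2)$.

The equation $\mathcal E_\tau$, for Legendrian submanifolds of $N_\tau$, is
$$dB_1\wedge\big(Q_3\,dB_1+2B_1\wedge(B_2+dQ_3)\big)=0. \tag{I}$$

For example, if $\tau$ consists of eight copies of $(1,0)$, then
$$\eta_\tau=\sum_{s=1}^8P_s\,d\log(\lambda-y_s),\qquad Q_j=\sum P_sy_s^j,\qquad B_j=-\sum P_sy_s^j\,dy_s.$$
With $P_s=\partial G/\partial y_s$, (I) is then an $S_8$-invariant equation for hypersurfaces $\{G=0\}$ in $\mathcal M_{0,8}$.

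### Family II

For a 1-form $\alpha$ and an operator $J$, write $\alpha J=\alpha\circ J$. Let $J$ be a field of operators on a 4-manifold $X$, with minimal polynomial of degree 4 and Nijenhuis torsion
$$\mathcal N_J(v,w)=[Jv,Jw]-J[Jv,w]-J[v,Jw]+J^2[v,w].$$
Let $U,V$ be functions such that
$$\mathcal N_J(v,w)=dU(v)\,w-dU(w)\,v,\qquad d(dU\,J)=d(dV\,J)=0. \tag{2}$$
The equation for a function $u$ on $X$ is
$$\varpi\wedge\varpi=0,\qquad \varpi=d(du\,J)-dV\wedge du. \tag{II}$$

For $J=\mathrm{diag}(\lambda_1,\dots,\lambda_4)$, conditions (2) read, for $i\ne j$,
$$\partial_i\lambda_j=\frac{U_i}{\lambda_i-\lambda_j},\qquad U_{ij}=\frac{2U_iU_j}{(\lambda_i-\lambda_j)^2},\qquad V_{ij}=\frac{U_iV_j+U_jV_i}{(\lambda_i-\lambda_j)^2}.$$
This is the Gibbons–Tsarev system [8], together with a linear system for $V$. Constant $J$ with $U=V=0$ gives the nonlinear equations of Theorem 0. Variable $J$ with $U=V=0$ gives the equations of Panasyuk and Szereszewski [10].

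### Main Theorem

*(a) At generic points, all equations (I) and (II) are nondegenerate, essentially nonlinear and integrable.*

*(b) Every essentially nonlinear integrable equation (1) is, near each point of a dense open subset, contact equivalent to an open piece of an equation (I) or (II).*

*(c) Open pieces of equations $\mathcal E_\tau$ of different types are never contact equivalent to each other, or to open pieces of equations (II).*

The proof constructs a canonical 1-form on the product of the 1-jet space with the spectral line. On each solution it descends, up to scale, to twistor space. There it defines either a contact structure with singularities or a foliation. These two cases extend the constructions of Ward [13] and Penrose [11], respectively. We then recover the equation from the poles of the canonical forms.

Throughout, a prime denotes $\partial/\partial\lambda$. We pass without comment to smaller open sets on which ranks and multiplicities are constant.

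## 2. Linear algebra

Let $(C,\omega)$ be a symplectic space of dimension 8. The Jordan blocks of an $\omega$-self-adjoint operator $J$ come in equal pairs. Call $J$ *regular* if its minimal polynomial $p$ has degree 4.

For regular $J$, put $\mathbb A=\mathbb C[\zeta]/(p)$. We can identify $C$ with $\mathbb A^2$, $J$ with $\zeta$, and $\omega$ with $\ell\circ\det$. Here elements of $\mathbb A$ are written as polynomials of degree at most 3, and $\ell$ is the coefficient of $\zeta^3$. Put
$$\omega_k=\omega(J^k\cdot,\cdot),\qquad R=\lambda-J,\qquad \beta=\omega(R^{-1}\cdot,\cdot),\qquad \Sigma=p(\lambda)\beta.$$
The residue theorem gives $\Sigma(v,w)=\det(v,w)(\lambda)$. So $\Sigma-\lambda^3\omega$ is quadratic in $\lambda$, and $\Sigma(\lambda)$ is never proportional to $\omega$. At a root $y$ of $p$, the form $\Sigma(y)$ has rank 2 and kernel $(J-y)C$.

A *frame* is a pair $(\kappa,\nu)$ with $\det(\kappa,\nu)=1$. A vector that belongs to a frame is *primitive*. The non-primitive vectors have codimension 2. For a frame, put $K=\langle\kappa,\nu\rangle$ and $L=K\oplus JK$. Then $L$ is Lagrangian, $\beta$ vanishes on $\mathbb A\kappa$, and
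$$\ker\beta|_L=RK,\qquad \beta(\kappa,\nu)=1/p,\qquad \beta'(R\kappa,\nu)=-1/p. \tag{3}$$

**Lemma 1.** *Let $p(\lambda)\neq0$.*

1. *A 2-form vanishing on all planes $K$ lies in $\langle\omega_0,\omega_1,\omega_2\rangle$. One vanishing on all planes $RK$ lies in $\langle\omega,\beta,\beta'\rangle$.*
2. *If $\sum_{k=0}^2\alpha_k\wedge\omega_k=0$ for covectors $\alpha_k$, then all $\alpha_k=0$. The same holds for the triple $\omega,\beta,\beta'$.*
3. *If a 3-form $\chi$ satisfies $\chi(\kappa,R\kappa,R\nu)=0$ for all frames, then $\chi=\varphi\wedge\beta+\psi\wedge\omega$ for some covectors $\varphi,\psi$.*

*Proof.* In 1 and 2, the second assertion follows from the first by applying $R$ to all arguments.

1. Let $\gamma$ be the form. Replacing $\nu$ by $\nu+f\kappa$ gives $\gamma(\kappa,f\kappa)=0$ for all $f\in\mathbb A$. Polarising gives $\gamma(fv,w)=\gamma(v,fw)$. Hence $\gamma=\tilde\ell\circ\det$ for a linear functional $\tilde\ell$ with $\tilde\ell(1)=0$, as required.

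2. Evaluate on $(v,Jv,\cdot)$ with $v$ primitive. The four covectors $\omega_k(v,\cdot)$, $0\le k\le3$, are independent. The coefficient of the last one is $\alpha_2(v)$, so $\alpha_2=0$. Then $\alpha_1=0$ and $\alpha_0=0$ in the same way.

3. For primitive $v$, the functional $\chi(v,Rv,R\,\cdot)$ vanishes on the common kernel of $\omega_k(v,\cdot)$, $k=0,1,2$. Thus
$$\chi(v,Rv,\cdot)=e_1(v)\beta(v,\cdot)+e_2(v)\omega(v,\cdot)+e_3(v)\omega(Rv,\cdot).$$
The $e_i$ are holomorphic and homogeneous of degree one, hence linear by Hartogs' theorem. Subtract $\varphi\wedge\beta+\psi\wedge\omega$ with $\varphi R=-e_1$ and $\psi=e_3$. This leaves $\chi(v,Rv,\cdot)=e(v)\omega(v,\cdot)$ for a covector $e$. Polarising,
$$\chi(v,Rw,\cdot)-\chi(Rv,w,\cdot)=e(v)\omega(w,\cdot)+e(w)\omega(v,\cdot).$$
Let $f_i,f^i$ be bases of $\mathbb A$ that are dual for the pairing $\ell(fg)$. Substitute $(f_i\kappa,f^i\kappa)$ and sum over $i$. The left side vanishes because $\sum\zeta f_i\otimes f^i=\sum f_i\otimes\zeta f^i$. The right side is $2\sum e(f_i\kappa)\,\omega(f^i\kappa,\cdot)$, so $e=0$. Now elements of $\mathbb A$ can be moved between the arguments of $\chi$. An alternating 3-form with this property on a module with two generators is zero. ∎

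Let $E_J$ be the set of Lagrangian planes on which $\omega_1\wedge\omega_1$ vanishes. It contains the planes $K\oplus JK$. If $L\in E_J$ is close to one of them, then $\tilde K=\ker\omega_1|_L$ satisfies $J\tilde K\subset L$. So $\omega_0,\omega_1,\omega_2$ vanish on $\tilde K$, and $\tilde K$ is spanned by a frame.

The planes $K\oplus JK$ therefore form an open subset $E_J^\circ\cong \mathrm{SL}_2(\mathbb A)/\mathrm{SL}_2(\mathbb C)$ of dimension 9. Hence $E_J$ is a proper hyperplane section of the Lagrangian Grassmannian. It is irreducible, since the hyperplane class generates the Picard group. In particular, $L\in E_J$ if and only if $\beta\wedge\beta|_L=0$ for all $\lambda$.

Choose $f_\mu\in\mathbb A$ such that $\ell(f_\mu g)=g(\mu)$ for all quadratic polynomials $g$. The $f_\mu$ and $1$ span $\mathbb A$. Up to sign,
$$\nu\mapsto\nu+\varepsilon f_\mu\kappa\ \text{ moves }L\text{ in the direction }\xi^2\in S^2L^*,\quad\text{where }\xi=\det(\kappa,\cdot)(\mu). \tag{4}$$
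These $\xi$ are the generic null covectors of the tensor product $L=K\otimes\langle1,\zeta\rangle$, and their squares span a 9-dimensional space. So the symbol of $E_J$ is nondegenerate on $E_J^\circ$. Its two families of null planes are the planes $RK$, which we call *α-planes*, and the planes $\langle\kappa,J\kappa\rangle$.

Applying one Möbius transformation to both $J$ and $\lambda$ preserves $E_J$ and each α-plane.

**Lemma 2.** *$E_J$ determines $J$ up to Möbius transformations. The non-linearisable equations of Theorem 0 are exactly the $E_J$. On their solutions the α-planes are tangent to α-surfaces, and the other half of the Weyl tensor does not vanish identically.*

*Proof.* Suppose $E_{\tilde J}=E_J$. For generic $L$ the kernel of $\tilde\omega_1|_L$ is a null plane, so $\tilde\omega_1$ vanishes on all null planes of the opposite family. Thus either $\tilde\omega_1(\kappa,J\kappa)=0$ for all $\kappa$, or Lemma 1.1 applies. In both cases $\tilde\omega_1=\tilde\ell\circ\det$.

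Since $\tilde\omega_1|_L$ has rank 2, the restriction of $\tilde\ell$ to quadratic polynomials is proportional to evaluation at some $\mu\in\mathbb P^1$. So $\tilde\omega_1$ lies in $\langle\omega,\omega_1\rangle$ or in $\langle\omega,\Sigma(\mu)\rangle$. Regularity of $\tilde J$ excludes $p(\mu)=0$. Hence $\tilde J$ is a Möbius transform of $J$.

For constant $J$ the form $\beta$ is closed, so the distributions $RK$ are integrable on every solution. Thus $E_J$ is integrable. Its stabiliser in $\mathrm{Sp}(8)$ has dimension at most $\dim\mathrm{SL}_2(\mathbb A)+2=14$, while that of the wave equation has dimension 16 [5]. So $E_J$ is not linearisable, and by Theorem 0 its solutions are not all conformally flat.

For diagonal $J$, the equation $E_J$ is $\mathrm{Pf}\big((\lambda_i-\lambda_j)u_{ij}\big)=0$. This gives all nondegenerate general heavenly equations. The four other patterns of root multiplicities give four further inequivalent equations, which must be the remaining four of Theorem 0. ∎

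## 3. The canonical 1-form

Let (1) be essentially nonlinear and integrable. Let $N$ be the 1-jet space, $\theta$ a contact form, $\rho$ its Reeb field, $C=\ker\theta$ and $\omega=d\theta$. By the Cauchy–Kovalevskaya theorem, every jet satisfying the prolonged equation belongs to a solution. So one half of the Weyl tensor vanishes identically on these jets.

Centre the coordinates at a point of $N$. For $\varepsilon\neq0$ the equation $\Phi(\varepsilon x,\varepsilon^2u,\varepsilon Du,D^2u)=0$ is equivalent to (1). Letting $\varepsilon\to0$ shows that the same half of the Weyl tensor vanishes for the frozen equation. By Lemma 2, each fibre of (1) is an open piece of some $E_J$. Since $J\mapsto E_J$ is algebraic, $J$ can be chosen holomorphically near a generic point of $N$.

Lemma 2 also identifies the half that vanishes. By Penrose's theorem [11], for each solution $M\subset N$ the lifts of the α-surfaces foliate $M\times\mathbb C$. Their tangent planes form the *Lax distribution*.

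Extend $\beta$ and $\Sigma$ to $TN$ so that they annihilate $\rho$. Write $d_N$ for the exterior derivative at fixed $\lambda$.

**Proposition 3.** *There is a unique section $c$ of $C^*$, cubic in $\lambda$, such that the Lax distribution of every solution consists of the vectors*
$$Z_\kappa=R\kappa-c(\kappa)\partial_\lambda,\qquad\kappa\in K.$$

*Proof.* On a given solution the Lax distribution has this form for some linear function $c_L$ on $K$. It is integrable and lies in the kernel of $\Sigma$, so $d\Sigma(Z_\kappa,Z_\nu,\kappa)=0$. By (3), this says
$$c_L(\kappa)=d_N\Sigma(\kappa,R\kappa,R\nu). \tag{5}$$
So $c_L$ depends only on the 2-jet of the solution. It is cubic in $\lambda$, because $d_N\Sigma$ is quadratic and $\kappa\wedge R\kappa$ does not depend on $\lambda$.

Choose $A_L=\sum A_i(j^2u,\lambda)\,dx^i$ with $A_L(R\kappa)=c_L(\kappa)$ for $\kappa\in K$. Integrability gives $d(d\lambda+A_L)(Z_\kappa,Z_\nu)=0$.

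Take $\xi$ as in (4). Since $\xi$ is null, adding $\xi^3$ to the third derivatives of $u$ gives another 3-jet of a solution. This changes the last expression by $(\xi\wedge\delta A_L)(R\kappa,R\nu)$, where $\delta$ is the derivative in the direction $\xi^2$. Now $\xi(R\kappa)=0$ and $\xi(R\nu)=\lambda-\mu$. Hence $(\delta A_L)(R\kappa)=0$ for $\mu\ne\lambda$.

The vector $R\kappa$ stays fixed in the motion (4). So (5) is unchanged when $\nu$ moves along $f_\mu\kappa$, and therefore does not depend on $\nu$ at all. Being algebraic, this identity extends to all frames. Thus (5) is a holomorphic function of the primitive vector $\kappa$, homogeneous of degree one. By Hartogs' theorem it is linear. ∎

From now on $Z_\kappa$ denotes a vector field on $N\times\mathbb C$, defined for any section $\kappa$ of $C$. Let $A=cR^{-1}$ on $C$, and for the moment put $A(\rho)=0$. Define
$$\eta=d\lambda+A,\qquad D=d_N-A\wedge\partial_\lambda,\qquad F=DA.$$
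Then $Z_\kappa f=Df(R\kappa)$ for a function $f$. Also $d\eta=F+\eta\wedge A'$, and
$$D^2=-F\wedge\partial_\lambda,\qquad DF+A'\wedge F=0,\qquad D(\gamma')=(D\gamma)'+A'\wedge\gamma'. \tag{6}$$
We write $\equiv$ for congruence modulo the ideal generated by $\theta$ and $d\theta$.

**Proposition 4.**

1. *On $C$ we have $D\beta=\varphi\wedge\beta+\psi\wedge\omega$, where $\varphi R$ and $\psi R$ are polynomial in $\lambda$.*
2. *$F\equiv a\beta$, and $\Pi:=ap$ is a polynomial in $\lambda$ of degree at most 8.*
3. *$Z_\kappa\log p+A(\kappa)$ is polynomial in $\lambda$.*
4. *Each root $y$ of $p$ is of one of two kinds.*
   - *Invariant: $A$ is holomorphic at $y$, and all $Z_\kappa$ are tangent to $\{\lambda=y\}$.*
   - *Critical: $y$ is a simple root, $A$ has a simple pole there, and some $Z_\kappa$ is transverse to $\{\lambda=y\}$.*

*Proof.* 1. By (3), equation (5) says $D\beta(\kappa,R\kappa,R\nu)=0$. So Lemma 1.3 gives $\varphi$ and $\psi$. For sections $v_1,v_2,v_3$ of $C$, the expression
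$$d_N\beta(Rv_1,Rv_2,Rv_3)=\sum_{\rm cyc}\Big((Rv_1)\,\omega(v_2,Rv_3)-\omega([Rv_1,Rv_2],v_3)\Big)$$
is polynomial in $\lambda$. As a 3-form in the $v_i$, it equals
$$-c\wedge\omega+\varphi R\wedge(\lambda\omega-\omega_1)+\psi R\wedge(\lambda^2\omega-2\lambda\omega_1+\omega_2). \tag{7}$$
By Lemma 1.2, $\psi R$ and $\varphi R$ are polynomial.

2. Integrability of the Lax distribution gives $F(R\kappa,R\nu)=0$. So $F\equiv a\beta+b\beta'$ by Lemma 1.1. From (6),
$$D\beta'\equiv\varphi'\wedge\beta+(\varphi+A')\wedge\beta'. \tag{8}$$
The coefficient of $\beta'$ in $DF+A'\wedge F=0$ gives $Db+b(\varphi+2A')\equiv0$.

Suppose $b\ne0$. Then $\varphi\equiv-D\log b-2A'$, and so $D\varphi\equiv(b'/b)F-2F'$. Also, $D^2\beta=-F\wedge\beta'$ gives
$$D\varphi\wedge\beta+F\wedge\beta'\equiv0.$$
Restrict this to $L\in E_J^\circ$. There $\beta\wedge\beta=\beta\wedge\beta'=0$ and $\beta\wedge\beta''=-\beta'\wedge\beta'\neq0$. We obtain $3b\,\beta'\wedge\beta'=0$, a contradiction. So $b=0$.

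Finally, $F\equiv(\Pi/p^2)\Sigma$. Since $pA$ is polynomial and $A=O(\lambda^2)$, the form $p^2F$ is polynomial and $F=O(\lambda^2)$. This gives the claim about $\Pi$.

3. Evaluate the polynomial form $d_N\Sigma$ on $(\kappa,R\kappa,\nu)$, using part 1 and (3). The result is $-Z_\kappa\log p-A(\kappa)-\varphi(R\kappa)$.

4. Let $y$ have multiplicity $m$, and put $t=\lambda-y$ and $J_y=J-y$. By part 3,
$$A=\alpha/t+A_0+O(t),\qquad \alpha(\kappa)=-m\,Z_\kappa t|_{t=0}.$$
Since $c=A(t-J_y)$ is holomorphic, $\alpha J_y=0$. Direct substitution gives $Z_\kappa t|_{t=0}=(dy+A_0)(J_y\kappa)-\alpha(\kappa)$. Hence
$$(m-1)\alpha=m\,(dy+A_0)J_y.$$

If $\alpha=0$, the root is invariant. Suppose $\alpha\neq0$. The coefficient of $t^{-2}$ in $F|_C$ is $(dy+A_0)\wedge\alpha$. It has rank at most 2 and lies in $\langle\omega,\Sigma(y)\rangle$, so it is a multiple of $\Sigma(y)$. Contracting with $J_yC$ gives $(dy+A_0)J_y=0$. Thus $m=1$, and the root is critical. ∎

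Write $F|_C=a\beta+g\omega$, and replace $A$ by $A-g\theta$. By the last proof, $g$ is holomorphic at invariant roots and has at most simple poles at critical roots. So Proposition 4 remains true, and now
$$F|_C=a\beta,\qquad A=(a/\lambda)\,\theta+O(\lambda^2)\quad(\lambda\to\infty). \tag{9}$$
We will show that $a\neq0$ leads to Family I and $a=0$ to Family II.

Both cases use the standard splitting lemma for singular foliations (compare [1]).

**Lemma 5.** *Let $\mathcal K$ be a module of germs of holomorphic vector fields, closed under brackets and containing $q$ fields that are independent at the origin. Then locally the space is a product $\mathbb C^q\times T$, and $\mathcal K$ is generated by the coordinate fields $\partial_{s_1},\dots,\partial_{s_q}$ of $\mathbb C^q$ and a module $\mathcal K_T$ of fields on $T$.*

*Proof.* Straighten one field to $\partial_s$. Choose the other, finitely many, generators without $\partial_s$-component. They satisfy a linear system of ODEs in $s$, so they can be replaced by their values at $s=0$. Continue by induction. ∎

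## 4. The equations of Family I

### 4.1 They are well defined

Let $z,x$ be any holomorphic germs at $\lambda=y$, depending on parameters, where $z$ has a simple zero at $y$. Let $P,S$ have poles of order at most $k,l$. Then
$$[P\,dz+S\,dx]_-\ \text{ is a pullback of }\ \eta_{k,l}. \tag{10}$$
Indeed, truncating $z$ and $x$ changes the polar part by a multiple of $dt/t$, which can be absorbed into $P_1$. For $k=1$, the coefficient $z'(y)$ is also absorbed into $P_1$.

Pull $\eta_\tau$ back to $N_\tau\times\mathbb C$ by a local section, and put $\theta=B_0$. Two sections differ by a scaling and a point-dependent Möbius transformation $\lambda=g(\tilde\lambda)$. Under the latter, $P$ and $S$ are multiplied by $g'$.

The difference $g'\,g^*\eta_\tau-\tilde\eta_\tau$ is rational in $\tilde\lambda$ and vanishes at $\tilde\lambda=\infty$. Since $Q=O(\lambda^{-4})$, its only possible pole is a simple one at $\lambda=\infty$, with residue proportional to $\theta$. So $\eta_\tau$ is well defined up to scale and modulo $\theta$. Hence the following condition on a Legendrian submanifold $M$ is well defined:
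$$\eta_\tau\wedge d\eta_\tau\wedge d\eta_\tau=0\quad\text{on }M\times\mathbb C. \tag{11}$$

### 4.2 The operator $J$

Near $y_s$, both $\eta_\tau$ and $d\eta_\tau$ lie in the algebra generated by holomorphic forms, $z^{-k_s}dz$ and $z^{-l_s}dx$. So the poles of every $\eta_\tau\wedge(d\eta_\tau)^j$ are bounded by
$$\Pi_\tau=\prod(\lambda-y_s)^{k_s+l_s}.$$

Let $\beta$ be the restriction of $d\eta_\tau$ to $\ker\theta\cap\ker\eta_\tau\cong C$. On $C$,
$$\beta=d_NB-Q^{-1}B\wedge(B'-d_NQ)=\frac{\omega}{\lambda}+\frac{dB_1+Q_3^{-1}B_1\wedge(B_2+dQ_3)}{\lambda^2}+\cdots.$$
The $d\lambda$-component of $\eta_\tau\wedge(d\eta_\tau)^j$ is $Q\beta^j$ on $C$. So $p\beta^j$ is polynomial for every $j$, where $p=\Pi_\tau Q/Q_3$ is a monic quartic.

Letting $\lambda\to\infty$ shows that $p\beta^4=\omega^4$. Since $p\beta^3$ is polynomial, the inverse of $\beta$ is polynomial. It grows like $\lambda\omega^{-1}$. Therefore
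$$\beta=\omega((\lambda-J)^{-1}\cdot,\cdot)$$
for a self-adjoint $J$ with characteristic polynomial $p^2$.

### 4.3 $J$ is regular

Put $r_s=\max(k_s,l_s)$ and $m_s=\min(k_s,l_s)$. Fix a point of $\mathcal X_\tau$ at which $x_1\neq0$ in each block with $l_s>k_s$. On its cotangent space, $Q$ ranges over all rational functions that vanish at infinity and have poles of order at most $r_s$ at the $y_s$. Since $\sum r_s\ge4$, the functions $Q_0,\dots,Q_3$ are independent. In particular, the Möbius action is locally free at such a point.

A generic $Q$ with $Q_0=Q_1=Q_2=0$ has poles of exact order $r_s$ and simple finite zeros. So $y_s$ has multiplicity $m_s$ in $p$, and the other roots of $p$ are simple. It remains to show that $\beta$ has a pole of exact order $m_s$ at $y_s$ when $m_s\ge2$.

In such a block, write $P=\bar Pz^{-k}$ and $S=\bar Sz^{-l}$. Generically $\bar P$ and $\bar S$ are nonzero at $y$. Indeed, the one of $P,S$ with the smaller allowed pole order can be chosen freely, with the other adjusted to keep $Q$ fixed.

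The coefficient of $z^{-k-l}$ in $\eta_\tau\wedge d\eta_\tau$ is $(\bar S\,d\bar P-\bar P\,d\bar S)\wedge dz\wedge dx$. Its $d\lambda$-component is a nonzero multiple of $dw\wedge dx_0$, where $w=(\bar S/\bar P)(y)$. The functions $w,x_0$ on $N_\tau$ are independent, because $(x,S)\mapsto(e_1x+e_2,S/e_1)$ preserves $\eta_\tau$ for all constants $e_1\ne0$ and $e_2$. A contact form in dimension 9 is not a combination of two differentials, so $dw\wedge dx_0\neq0$ on $C$.

Thus $Q\beta$ has a pole of exact order $k+l$, and $\beta$ has one of exact order $m_s$.

### 4.4 Integrability and inequivalence

By Section 2, both (I) and (11) define $E_J$. So the equation is nondegenerate and essentially nonlinear.

On a solution, $\eta_\tau\wedge d\eta_\tau\neq0$ and (11) holds. So the Cauchy characteristics of the Pfaffian equation $\eta_\tau=0$ form an integrable distribution of rank 2. It projects onto the α-planes $\ker\beta|_L$. Hence the solution is half-flat. This proves (a) for Family I.

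It also shows that the canonical form of $\mathcal E_\tau$ is $\eta_\tau/Q$. So $a=1/Q\neq0$, and $\Pi$ is proportional to $\Pi_\tau$.

By Lemma 2 and Proposition 3, the divisors of $p$ and $\Pi$ on the spectral line are contact invariants. So is the canonical form, up to scale and modulo $\theta$. The divisors determine $k_s+l_s$ and $\min(k_s,l_s)$. The pullback of $(\lambda-y_s)^{r_s}\eta_\tau$ to $\{\lambda=y_s\}$ vanishes if $k_s>l_s$. If $k_s<l_s$, it is a nonzero multiple of $dx_0$, and so is nonzero modulo $\theta$. Therefore the equation determines $\tau$.

## 5. Classification when $a\neq0$

After a constant Möbius transformation, we may assume $\deg\Pi=8$. By (9), $F=a\beta+\theta\wedge\xi$ for some $\xi$. Restrict $DF+A'\wedge F=0$ to $C$ and apply Lemma 1.2. This gives
$$F=a(\beta-\theta\wedge\psi),\qquad D\log a+\varphi+A'=0\ \text{ on }C.$$
Since $A'R=c'-A$ on $C$, it follows that
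$$Z_\kappa\log\Pi=\big(Z_\kappa\log p+A(\kappa)\big)-\varphi(R\kappa)-c'(\kappa).$$
The right side is polynomial by Proposition 4. So all $Z_\kappa$ are tangent to $\{\Pi=0\}$. In particular, no critical root is a root of $\Pi$.

Put $\hat\eta=\eta/a=p\eta/\Pi$. Its only poles are at roots of $\Pi$, and
$$\hat\eta=O(\lambda^{-4})\,d\lambda+\theta/\lambda+O(\lambda^{-2}),\qquad d\hat\eta=\beta-\theta\wedge\psi+\hat\eta\wedge\mu \tag{12}$$
for a meromorphic 1-form $\mu$.

Let $y$ be a root of $\Pi$ of multiplicity $n$, and let $m\ge0$ be its multiplicity in $p$. Put $t=\lambda-y$, $Y=\{t=0\}$ and $r=n-m$. The form $F\equiv(\Pi/p^2)\Sigma$ is holomorphic along $Y$, so $r\ge\max(m,1)$. The form $t^r\hat\eta$ is holomorphic and nowhere zero near $Y$. By (12), $\hat\eta\wedge d\hat\eta$ has a pole of order at most $n$.

**Lemma 6.** *Near a generic point of $Y$,*
$$\hat\eta=P\,dz+S\,dx+(\text{holomorphic}),$$
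*where $z$ is a defining function of $Y$, and $P,S$ have poles of order at most $k,l$ with $k\geq1$ and $k+l=n$.*

*Proof.* By (12),
$$\mathcal L_{Z_\kappa}\hat\eta=\omega(\kappa,\cdot)+\psi(R\kappa)\theta-\mu(Z_\kappa)\hat\eta.$$
The first two terms are holomorphic. The function $\mu(Z_\kappa)$ is holomorphic too, because $Z_\kappa$ is tangent to $Y$. So each $Z=Z_\kappa$ has three properties:

- $Z$ is tangent to $Y$;
- $\hat\eta(Z)$ is holomorphic;
- $\mathcal L_Z\hat\eta$ is a holomorphic multiple of $\hat\eta$ plus a holomorphic form.

These properties pass to brackets and to holomorphic multiples. So they hold in the module $\mathcal K$ generated by the $Z_\kappa$ and their iterated brackets.

Along $Y$ the $Z_\kappa$ project onto $(J-y)C$. This space has dimension 8 if $m=0$ and dimension 6 otherwise. It is not isotropic, so some bracket is transverse to $C$. Apply Lemma 5 with $q=9$ if $m=0$, and with $q=7$ otherwise. Integrating successively along $s_1,\dots,s_q$ gives
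$$\hat\eta=G\,\hat\eta_T+(\text{holomorphic}),$$
where $G$ is a unit and $\hat\eta_T$ is the restriction of $\hat\eta$ to $T$.

If $m=0$, then $T$ is a curve, and the lemma holds with $(k,l)=(n,0)$.

Otherwise $\dim T=3$. Near a generic point of $Y\cap T$ there is a nowhere zero vector field in $\ker(t^r\hat\eta_T)$ that is tangent to $Y\cap T$. Choose coordinates $(z,x,w)$ on $T$ in which this field is $\partial_w$ and $Y=\{z=0\}$. Up to a unit, $z^r\hat\eta_T$ is either
$$dx+f\,dz\qquad\text{or}\qquad dz+f\,dx\ \text{ with }f|_{z=0}=0.$$

The bound on $\hat\eta\wedge d\hat\eta$ gives $f_w=O(z^{r-m})$. So $f=f_0(z,x)+O(z^{r-m})$. In the first case, replace $x$ by a first integral of $dx+f_0\,dz$. This gives $(k,l)=(m,r)$. In the second case, replace $z$ by a first integral of $dz+f_0\,dx$ that vanishes on $Y$. This gives $(k,l)=(r,m)$. ∎

The form $\hat\eta$ is rational in $\lambda$ and vanishes at infinity, so it is the sum of its polar parts. By Lemma 6 and (10), it is the pullback of some $\eta_\tau$ under a map $N\to T^*\mathcal X_\tau$. By (12), the image lies in $\{Q_0=Q_1=Q_2=0\}$, and $B_0$ pulls back to $\theta$.

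The function $Q=p/\Pi$ has poles of exact order $r_s$. So $x_1\ne0$ in each block with $l_s>k_s$, and the Möbius action is locally free along the image.

We obtain a map $N\to N_\tau$ that pulls a contact form back to a contact form. It is therefore a local contactomorphism. By (12), our equation is $\hat\eta\wedge d\hat\eta\wedge d\hat\eta=0$, which is (11). This proves (b) when $a\ne0$.

## 6. The equations of Family II

Take any operator field $J$ and any function $U$. Put $A=dU\,R^{-1}$, define $D$ as before, and let
$$\mathcal T(v,w)=\mathcal N_J(v,w)-dU(v)w+dU(w)v.$$
For a 1-form $s$ independent of $\lambda$, Cartan's formula for $d$ gives
$$D(sR^{-1})(Rv,Rw)=ds(Rv,w)+ds(v,Rw)-d(sR)(v,w)-sR^{-1}\mathcal T(v,w), \tag{13}$$
where $d$ is taken at fixed $\lambda$.

Assume (2), and put $\varphi=dV\,R^{-1}$. Taking $s=dU$ and $s=dV$ in (13) gives $DA=0$ and $D\varphi=0$. Hence the form
$$\gamma=D(du\,R^{-1})-\varphi\wedge du\,R^{-1}$$
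satisfies $D\gamma=\varphi\wedge\gamma$. Taking $s=du$ gives $\gamma(R\cdot,R\cdot)=\varpi$.

So on a generic solution of (II), $\gamma$ has rank 2, and its kernel in $\ker(d\lambda+A)$ is integrable. This kernel is the Lax distribution
$$\{R\kappa-dU(\kappa)\partial_\lambda:\ \kappa\in\ker\varpi\}.$$

Let $\sigma$ be the Liouville form of $T^*X$. Put $\omega=d\sigma$ and $\omega_1=d(\sigma J)-dV\wedge\sigma$. The operator $\omega^{-1}\omega_1$ projects to $J$, so it is regular. Equation (II) is $\omega_1\wedge\omega_1=0$, and the distribution above projects onto its α-planes. This proves (a) for Family II.

Here $F=DA=0$, so $a=0$. Together with Section 4.4, this proves (c).

## 7. Classification when $a=0$

We use several times that on $C$, wedging with $\omega$ is injective on forms of degree at most 2.

### Step 1. Flatness

By (9), $F=\theta\wedge\xi$. By (6), $\omega\wedge\xi=0$ on $C$. So $F=0$ and $D^2=0$.

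Hence $D\varphi\wedge\beta\equiv0$. So $D\varphi$ vanishes on the α-planes, and $D\varphi\equiv g\beta+e\beta'$ by Lemma 1.1. Applying $D$ and using (8) gives $De+e(\varphi+A')\equiv0$. If $e\ne0$, then $D\varphi\equiv-DA'=-F'=0$, a contradiction. So $e=0$. Then $g=0$, because $\beta\wedge\beta\not\equiv0$.

Choose the $\theta$-component of $\varphi$ so that $D\varphi|_C=0$. The argument used for $F$ then gives $D\varphi=0$.

### Step 2. Descent to a symplectic manifold

The equation $\eta=0$ defines a foliation. Since $A=O(\lambda^2)$, it is transverse to the spectral lines near $\lambda=\infty$. Choose a first integral with a simple pole there. Then choose the fibrewise Möbius coordinate in which this integral equals $\lambda+U/\lambda+O(\lambda^{-2})$. In this coordinate,
$$A=dU/\lambda+O(\lambda^{-2}).$$

Since $d_N\beta=O(\lambda^{-2})$, the form (7) is $O(\lambda)$. By Lemma 1.2, $\varphi R+2\lambda\psi R=O(\lambda)$ and $\varphi R+\lambda\psi R=O(1)$. So $\psi R=\psi_0$ is independent of $\lambda$, and $\varphi=-\psi_0+O(1/\lambda)$ on $C$.

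It follows that $\varphi$ has a limit at infinity. This limit is closed, say equal to $dh$. Replacing $\theta$ by $e^{-h}\theta$ replaces $\varphi$ by $\varphi-dh$. After this change,
$$\psi=0,\qquad\varphi=dV/\lambda+O(\lambda^{-2})$$
for some function $V$. Write $D\beta-\varphi\wedge\beta=\theta\wedge\chi$. Applying $D$ gives $\omega\wedge\chi=0$ on $C$. Hence, on all of $TN$,
$$d_N\beta=A\wedge\beta'+\varphi\wedge\beta. \tag{14}$$

Contracting (14) with $\rho$ gives $\mathcal L_\rho J=-A(\rho)+\varphi(\rho)R$. Letting $\lambda\to\infty$ gives $\mathcal L_\rho J=\rho(V)\,\mathrm{Id}$. Since $J$ is not scalar, we conclude in turn that $\varphi(\rho)=0$, $\mathcal L_\rho J=0$ and $A(\rho)=0$.

So all the data descend to the symplectic 8-manifold $W=N/\rho$. The polynomials $AR$ and $\varphi R$ are bounded, and therefore
$$A=dU\,R^{-1},\qquad\varphi=dV\,R^{-1}.$$

### Step 3. Local analysis at each root

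Let $y$ be a root of $p$ of multiplicity $m$, with $t=\lambda-y$ and $Y=\{t=0\}\subset W\times\mathbb C$. We construct an integrable subbundle $\Lambda_y\subset T^*W$ that is spanned by a Jordan chain of length $m$ for the eigenvalue $y$. It will contain the components $dU_y,dV_y$ of $dU,dV$ in the generalised eigenspace of $y$.

**Critical roots.** Here $m=1$. The form $t\eta$ is holomorphic and integrable, and its pullback to $Y$ is $dU_y\neq0$. The coefficient of $t^{-3}$ in $D\varphi=0$ gives $dU_y\wedge dV_y=0$. Take $\Lambda_y=\langle dU_y\rangle$.

**Invariant roots.** Here $dU_y=0$. Let $z$ be a first integral of $\eta$ near $Y$ with $z'\ne0$. Let $\mathcal O$ be the ring of holomorphic germs at a generic point of $Y$. Let $\Theta$ be the module of vector fields annihilating $z$, identified with $\mathcal O\otimes TW$. Then $D$ is the exterior derivative along the leaves $z=\text{const}$, and we work with forms along these leaves.

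Define $H\in\Theta$ by $\iota_H\omega=dV$, so that $\iota_H\beta=\varphi$. Put
$$\mathcal K=R\Theta+\mathcal OH=\{Z\in\Theta:\ \iota_Z\beta\in\mathcal O\varphi+(\text{holomorphic})\}.$$

This module is closed under brackets. Indeed, let $\iota_Z\beta=g\varphi+\xi$ with $g,\xi$ holomorphic. Then $\varphi(Z)=-\xi(H)$ is holomorphic, hence so is $\mathcal L_Z\varphi$. Moreover,
$$\mathcal L_Z\beta=\varphi(Z)\beta-\varphi\wedge\xi+Dg\wedge\varphi+D\xi.$$
The claim now follows from $\iota_{[Z,\tilde Z]}=\mathcal L_Z\iota_{\tilde Z}-\iota_{\tilde Z}\mathcal L_Z$.

Since $J$ is regular, $\Theta/R\Theta\cong(\mathcal O/t^m)^2$. At a generic point of $Y$ we therefore have
$$\Theta/\mathcal K\cong\mathcal O/t^j\oplus\mathcal O/t^m\qquad\text{for some }0\le j\le m.$$
Apply Lemma 5 with $q=6$. The function $z$ descends to the threefold $T$. So does $Y$, since it is the support of $\Theta/\mathcal K$. Let $t_T$ be its defining function on $T$.

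The fields on $T$ that annihilate $z$ have a basis $Z_1,Z_2$ with $\mathcal K_T=\langle t_T^jZ_1,t_T^mZ_2\rangle$. Let $x$ be a first integral of $Z_1$ with $Dx\neq0$. Then $\mathcal Kx\subset t^m\mathcal O$, that is,
$$(Dx)R=O(t^m),\qquad Dx(H)=O(t^m). \tag{15}$$

Write $Dx=\sum\xi_it^i$ and put $\Lambda_y=\langle\xi_0,\dots,\xi_{m-1}\rangle$. The first relation in (15) says that these covectors form a Jordan chain. So $\Lambda_y$ is Lagrangian in the generalised eigenspace. The second relation says that $dV_y$ is orthogonal to $\Lambda_y$, so $dV_y\in\Lambda_y$.

It remains to make $\Lambda_y$ integrable. There are two cases.

*Case 1: $Y$ is a leaf*, say $z=0$. Expand $x=\sum x_iz^i$, with $x_i$ functions on $W$. Then $\Lambda_y=\langle dx_0,\dots,dx_{m-1}\rangle$.

*Case 2: $z_0=z|_Y$ is not constant.* We first arrange that $x|_Y=0$.

- If $dV_y=0$, then $j=m$, and we may take $x=t_T$.
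- If $dV_y\ne0$, the leading polar coefficient of $\varphi$ is a nonzero multiple of $\xi_0$. Then $D\varphi=0$ forces $Dt\wedge Dx=0$ along $Y$. So $x|_Y$ is a function of $z$, which we subtract from $x$.

Now $x=\sum_{i\ge1}x_i(z-z_0)^i$ with $x_1\ne0$, and $\Lambda_y=\langle dz_0,dx_1,\dots,dx_{m-1}\rangle$.

### Step 4. The base manifold

The bundle $\Lambda=\bigoplus\Lambda_y$ is integrable, Lagrangian and $J$-invariant, and it contains $dU$ and $dV$. It is the conormal bundle of the fibres of a Lagrangian fibration $W\to X$. The functions $U,V$ descend to $X$.

The form $A$ takes values in $\Lambda$ and satisfies $d_NA=A\wedge A'$, so it descends too. Hence the first integrals $z$ descend to $X\times\mathbb C$. The roots $y$ descend to $X$, since each is a pole of $A$ or a solution of $z=0$ or $z=z_0$.

The operator $J$ also descends. If $m=1$, it acts on $\Lambda_y$ as the scalar $y$. If $m\ge2$, discard the terms with $i\ge m$ in the expansion of $x$. The first relation in (15) survives, because the $Z_\kappa$ are tangent to $Y$. It reads $(Dx)J=\lambda\,Dx+O(t^m)$, and it expresses $J|_{\Lambda_y}$ through data on $X$. The resulting operator on $X$ has minimal polynomial $p$.

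### Step 5. The zero section

By (14), the ideal generated by $\omega_0,\dots,\omega_3$ on $W$ is closed under $d$. The polar space of a primitive vector $\kappa$ is $\mathbb A\kappa$, which is itself an integral element.

So a flag in $\mathbb A\kappa$ starting with $\kappa$ has polar codimensions $0,4,4,4$. The nearby integral 4-planes are the planes $\mathbb A\tilde\kappa$. They form a submanifold of codimension $16-4=12$ in the Grassmann bundle. Thus Cartan's test is satisfied.

By the Cartan–Kähler theorem [3], each plane $\mathbb A\kappa$ is tangent to an integral manifold. Choose one transverse to the fibres of $W\to X$. Taking it as the zero section identifies $W$ locally with $T^*X$, with $\omega=d\sigma$. Then $\theta=\sigma-du$ identifies $N$ with the 1-jet space of $X$.

### Step 6. The normal form

Put $\gamma=D(\sigma R^{-1})-\varphi\wedge\sigma R^{-1}$. The forms $\gamma$ and $\beta$ have the same contractions with vertical vectors, and both satisfy (14). So $\beta-\gamma$ is pulled back from $X$. It vanishes on the zero section, and hence $\beta=\gamma$.

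Comparing coefficients of $\lambda^{-2}$ gives
$$\omega_1=d(\sigma J)-dV\wedge\sigma.$$
So the equation is (II).

Finally, (13) with $s=\sigma$ now gives $\gamma(R\cdot,R\cdot)=\beta(R\cdot,R\cdot)-\sigma R^{-1}\mathcal T$. So $\mathcal T=0$ on $X$. By (13) again, $DA=D\varphi=0$ gives $d(dU\,J)=d(dV\,J)=0$. Thus (2) holds. This completes the proof of the Main Theorem. ∎
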